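\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\id}{\mathrm{id}}
\newcommand{\conv}{\mathrm{conv}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{The singlet is the most noise resistant state of two qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_G(3)$ be the Grothendieck constant of order three. We prove that if one qubit of an arbitrary two-qubit state is depolarized to visibility $\eta\le 1/K_G(3)$, then the resulting state has a local hidden variable model for all two-outcome measurements, marginals included. The singlet shows that this threshold is sharp. This determines exactly how much noise qubit observables can tolerate and still violate some two-outcome Bell inequality on some state. It also implies that, under projective measurements, no state of two qubits remains nonlocal under more white noise than the singlet does.
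\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck constant of order three, $K_G(3)$, is the least $K$ such that
\begin{equation}\label{eq:gro}
\sum_{i,j}a_{ij}\langle x_i,y_j\rangle\le K\max_{\varepsilon_i,\delta_j\in\{-1,1\}}\sum_{i,j}a_{ij}\varepsilon_i\delta_j
\end{equation}
for every finite real matrix $(a_{ij})$ and all $x_i,y_j\in\S^2$. Its value is unknown. The CHSH inequality and the computer-assisted bound of~\cite{DIB} give
\begin{equation}\label{eq:KG}
\sqrt2\le K_G(3)\le 1.4546,
\end{equation}
and this is all the numerical information that we will use.

A two-outcome measurement is described by a Hermitian matrix of norm at most $1$. Call a bipartite state $\rho$ \emph{local} if for all finite families $(X_i)$ and $(Y_j)$ of such matrices, belonging to Alice and Bob respectively, there are $[-1,1]$-valued random variables $A_i,B_j$ on a common probability space with
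\[
\E A_i=\operatorname{tr}\rho(X_i\otimes I),\qquad \E B_j=\operatorname{tr}\rho(I\otimes Y_j),\qquad \E A_iB_j=\operatorname{tr}\rho(X_i\otimes Y_j).
\]
Equivalently, $\rho$ satisfies every Bell inequality with two outcomes per measurement. For two qubits this is the same as having a local hidden variable model for all projective measurements. The set of local states is closed and convex.

For $\eta\in[0,1]$ let $\Delta_\eta(X)=\eta X+(1-\eta)\operatorname{tr}(X)I/2$ be the depolarizing channel on a qubit. Applying $\Delta_\eta$ to one half of the singlet gives the Werner state $W_\eta$~\cite{Wer}. Building on~\cite{Tsi}, Ac\'in, Gisin and Toner~\cite{AGT} showed that $W_\eta$ is local if and only if $\eta\le 1/K_G(3)$. Their argument relies on the fact that the marginals of $W_\eta$ vanish, so that only the correlation inequalities~\eqref{eq:gro} matter. A partially entangled state has nonzero marginals, and these give it access to many more Bell inequalities. It is natural to ask whether such a state can stay nonlocal under stronger noise than the singlet. We show that it cannot.

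\begin{theorem}[The threshold for a depolarized qubit]\label{thm:main}
The state $(\Delta_\eta\otimes\id)(\rho)$ is local for every $n\ge2$ and every state $\rho$ on $\C^2\otimes\C^n$ if and only if $\eta\le 1/K_G(3)$.
\end{theorem}

Since $\Delta_\eta$ is self-adjoint, the noise can be moved from the state to the measurements. Write $\sigma$ for the vector of Pauli matrices. Theorem~\ref{thm:main} then says that the noisy observables $\{\eta\, x\cdot\sigma\}_{x\in\S^2}$ can violate a two-outcome Bell inequality, for some state and some measurements of Bob, exactly when $\eta>1/K_G(3)$. The threshold is the same for other standard kinds of noise.

\begin{corollary}\label{cor}
Let $\eta\le 1/K_G(3)$ and let $\rho$ be any two-qubit state. The following states are local:
\begin{enumerate}
\item[(i)] $\eta\rho+(1-\eta)I/4$;
\item[(ii)] $(\Delta_{\eta_1}\otimes\Delta_{\eta_2})(\rho)$, whenever $\eta_1,\eta_2\in[0,1]$ and $\eta_1\eta_2=\eta$;
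\item[(iii)] the normalization of $(I\otimes F)W_\eta(I\otimes F)^*$, for every nonzero $2\times2$ matrix $F$.
\end{enumerate}
None of these assertions holds for larger $\eta$.
\end{corollary}

There was no general reason to expect maximal entanglement to be optimal here. For the CGLMP inequality on two qutrits, for example, a partially entangled state tolerates more white noise than the maximally entangled one~\cite{ADGL}.

The problem solved by Theorem~\ref{thm:main} was studied by Quintino, Bowles, Hirsch and Brunner~\cite{QBHB}. The noisy observables are jointly measurable, and hence useless for Bell tests, when $\eta\le1/2$. It was shown in~\cite{QBHB} that they remain useless against two-outcome measurements slightly beyond $1/2$, and~\cite{HQB} extended this to arbitrary measurements of Bob. Both constructions stop below $\eta=0.53$, whereas $1/K_G(3)>0.687$. We know of no larger visibility that was proved to work for all states. The corresponding question for the CHSH inequality alone is treated in~\cite{PG}, and the case of three noisy Pauli observables was recently settled in~\cite{Pauli}. Earlier models for noisy partially entangled states appear in~\cite{APB,BHQB}, and numerical bounds for such families appear in~\cite{Capi}. Part~(iii) of the corollary says that a filter on one side reveals no hidden nonlocality in $W_\eta$. Filters on both sides were handled in~\cite{HQBVB}, for visibilities below $1/2$.

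Our results concern measurements with two outcomes. For the Werner states themselves, it was recently shown in~\cite{POVM} that more outcomes do not change the threshold. We do not use that result, and we do not know whether Theorem~\ref{thm:main} has a similar extension.

The proof uses an optimal model for the singlet, which exists by duality but is not known explicitly. The same dual object is used as a black box in~\cite{NR}, for a different purpose. We reweight its hidden variable in two ways that create marginals and leave the correlations unchanged. We also show that Bob can shift his marginal at a cost in correlation that is only of second order. Finally, we mix these models with a product state. Mixing a model for the singlet with simpler models was the strategy of~\cite{QBHB}, and comparing the convex set of Bob's responses with a steering ellipsoid follows the geometric approach to steering of~\cite{NV}.

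\section{Proof of Theorem~\ref{thm:main}}

Fix a number $v$ with $0.68\le v<1/K_G(3)$, which is possible by~\eqref{eq:KG}. Note that $v<1/\sqrt2$. We start with a symmetric form of the optimal model for the singlet. The passage from a finite set to the whole sphere is the shrinking argument used in~\cite{HQV,DIB}.

\begin{lemma}\label{lem:base}
There are jointly measurable random odd functions $f,g:\S^2\to[-1,1]$ such that
\begin{equation}\label{eq:base}
\forall\,x,y\in\S^2,\qquad \E f(x)g(y)=v\langle x,y\rangle,
\end{equation}
and such that the law of $(f,g)$ is invariant under the action of $O(3)$ and under interchanging $f$ and $g$.
\end{lemma}

\begin{proof}
Let $\theta=\sqrt{vK_G(3)}<1$, and choose a finite set $N\subseteq\S^2$ whose convex hull contains $\theta\S^2$. By~\eqref{eq:gro} and the separation theorem there are random signs $(\varepsilon_u)_{u\in N}$ and $(\delta_u)_{u\in N}$ with $\E\varepsilon_u\delta_{u'}=\langle u,u'\rangle/K_G(3)$. Using a triangulation of $\conv N$, write $\theta x=\sum_u p_u(x)u$ with Borel convex coefficients $p_u(x)$. The functions $\sum_up_u(x)\varepsilon_u$ and $\sum_up_u(y)\delta_u$ satisfy~\eqref{eq:base}, and so do their odd parts. Compose both odd parts with the same Haar distributed orthogonal map, and interchange them with probability $1/2$.
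\end{proof}

In particular $(f,g)$ and $(-f,-g)$ have the same law, so every bounded odd functional of the pair has mean zero. We use this fact repeatedly.

Let $e_3$ be the third coordinate vector. A \emph{model of bias $\beta$} is a probability space with random variables $A(x)\in[-1,1]$, $x\in\S^2$, such that $\E A(x)=v\beta x_3$. Its \emph{range} is the set of $(m,d)\in\R\times\R^3$ for which some random variable $B\in[-1,1]$ satisfies
\[
\E B=m\qquad\text{and}\qquad \E A(x)B=v\langle x,d\rangle\quad\text{for all }x\in\S^2.
\]
The range is convex and centrally symmetric. It contains $(1,\beta e_3)$, as one sees by taking $B=1$. Models can be mixed by choosing the $j$th one with probability $w_j$. The bias of the mixture is the weighted sum of the biases, and its range contains the weighted Minkowski sum of the ranges.

\begin{lemma}\label{lem:models}
Let $r\in[1,\sqrt2]$. There are a number $\alpha\in[v,1]$ and four models, of biases $0,\frac23,1,r$, whose ranges respectively contain
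\begin{align*}
Z_0&=\{(m,d):\ m^2/v^2+|d|^2\le1\},\\
Z_1&=\{(\tfrac23\alpha d_3,d):\ |d|\le1\},\\
Z_2&=\conv\big(\{\pm(1,e_3)\}\cup\{(0,e):\ e\in\S^2,\ e\perp e_3\}\big),\\
Z_3&=\conv\{\pm(1,re_3)\}.
\end{align*}
\end{lemma}

\begin{proof}
In the first three models we take $A=f$, and we reweight the probability space of Lemma~\ref{lem:base} by a density $1+\lambda$, where $\lambda\in[-1,1]$ is a linear functional of $g$. The symbol $\E$ refers to the original measure. Since $\E\lambda f(x)g(y)=0$, the reweighting preserves~\eqref{eq:base}.

For $Z_0$ take $\lambda=0$. Given $|d|\le1$, choose a unit vector $u\perp d$ and put $y_\pm=d\pm\sqrt{1-|d|^2}\,u\in\S^2$. Let $D=\frac12(g(y_+)+g(y_-))$. Then $1-|D|\ge\frac12|g(y_+)-g(y_-)|$, and therefore
\[
\E(1-|D|)\ge\tfrac12\E f(u)\big(g(y_+)-g(y_-)\big)=v\sqrt{1-|d|^2}.
\]
For $\xi\in[-1,1]$ the variable $B=D+\xi(1-|D|)$ takes values in $[-1,1]$. It has mean $\xi\,\E(1-|D|)$, and $\E f(x)B=v\langle x,d\rangle$ because $1-|D|$ is even. Varying $\xi$ gives every $m$ with $|m|\le v\sqrt{1-|d|^2}$.

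For $Z_1$ let $\widehat g=\int g(y)y\,dy\in\R^3$, where $dy$ is the uniform probability measure on $\S^2$, and define $\widehat f$ likewise. Take $\lambda=2\widehat g_3$. Since $\int|y_3|\,dy=1/2$, we have $|\lambda|\le1$ and $|\widehat g|\le1/2$. By~\eqref{eq:base} we have $\E\lambda f(x)=\frac23vx_3$, so the bias is $\frac23$. By rotation invariance $\E[g(y)\widehat g]=\alpha y/3$ for some constant $\alpha$, and integrating against $y$ shows that $\alpha=3\E|\widehat g|^2\le1$. Since $f$ and $g$ have the same law, the Cauchy--Schwarz inequality gives $v=3\E\langle\widehat f,\widehat g\rangle\le\alpha$. Now $B=g(y)$ yields the point $(\frac23\alpha y_3,y)$.

For $Z_2$ take $\lambda=g(e_3)$, which gives bias $1$. If $e\perp e_3$, then invariance under the reflection in $e^\perp$ gives $\E g(e_3)g(e)=0$. Hence $B=g(e)$ yields the point $(0,e)$.

For $Z_3$ take a one-point space and $A(x)=rvx_3$. This is allowed because $rv\le1$.
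\end{proof}

For $b\in(0,1)$ write $C=\sqrt{1-b^2}$, and consider the ellipsoid
\[
\mathcal E_b=\{(by_3,\,(Cy_1,Cy_2,y_3)):\ y\in\S^2\}\subseteq\R\times\R^3.
\]
The following geometric lemma is the main step.

\begin{lemma}\label{lem:geo}
For every $b\in(0,1)$ there are $r\in[1,\sqrt2]$ and a probability vector $(w_0,w_1,w_2,w_3)$ with $\frac23w_1+w_2+rw_3=b$ such that, for every $\alpha\in[v,1]$,
\begin{equation}\label{eq:inclusion}
\mathcal E_b\subseteq\conv\Big(\{\pm(1,be_3)\}\cup\sum_{j=0}^3w_jZ_j\Big).
\end{equation}
\end{lemma}

We postpone its proof and first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition on $\eta$ is necessary, because $W_\eta$ is not local when $\eta>1/K_G(3)$~\cite{AGT}.

For sufficiency we show that $(\Delta_v\otimes\id)(\rho)$ is local for every $\rho$. Smaller visibilities then follow from $\Delta_\eta=\Delta_v\Delta_{\eta/v}$, and the endpoint $1/K_G(3)$ follows by closedness.

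By convexity we may assume that $\rho$ is pure. Compressing Bob's observables to the support of his reduced state, and applying local unitaries, we may assume that $\rho$ is the projection onto
\[
\sqrt{\tfrac{1+b}2}\,|00\rangle+\sqrt{\tfrac{1-b}2}\,|11\rangle
\]
for some $b\in[0,1]$. By closedness we may take $b\in(0,1)$. Every Hermitian contraction on $\C^2$ is a convex combination of $\pm I$ and observables $x\cdot\sigma$ with $x\in\S^2$. So it suffices to reproduce the statistics of $x\cdot\sigma$ and $y\cdot\sigma$, which are
\begin{equation}\label{eq:stats}
\E A=vbx_3,\qquad \E B=by_3,\qquad \E AB=v\,(Cx_1y_1-Cx_2y_2+x_3y_3).
\end{equation}
Mix the models of Lemma~\ref{lem:models} with the weights of Lemma~\ref{lem:geo}. The mixture has bias $b$, and its range contains $\mathcal E_b$. In particular the range contains $(by_3,(Cy_1,-Cy_2,y_3))$ for every $y\in\S^2$, which gives~\eqref{eq:stats}.
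\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i) and (ii) we may assume that $\rho$ is pure and $\eta>0$. Let $P(\xi_1,\xi_2)$ denote the statistics of the observables $x\cdot\sigma$ and $y\cdot\sigma$ in $\rho$, with Alice's mean multiplied by $\xi_1$, Bob's mean by $\xi_2$, and the correlation by $\eta$. By Theorem~\ref{thm:main}, both $P(\eta,1)$ and $P(1,\eta)$ are local. Flipping both outputs with probability $1/2$ shows that $P(0,0)$ is local as well. The triangle with vertices $(0,0)$, $(\eta,1)$ and $(1,\eta)$ contains $(\eta,\eta)$. It also contains $(\eta_1,\eta_2)$, because $\eta\le\eta_1/\eta_2\le1/\eta$ and $\eta_1+\eta_2\le1+\eta$. This proves (i) and (ii).

The state in (iii) is $(\Delta_\eta\otimes\id)(\rho)$, where $\rho$ is the filtered singlet. Finally, taking $\rho$ to be the singlet and $F=I$ gives $W_\eta$ in all three cases, which proves sharpness.
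\end{proof}

We now turn to the postponed lemma.

\begin{proof}[Proof of Lemma~\ref{lem:geo}]
Put $t=1-C$ and $\tau=t/b\in(0,1)$, so that
\[
b=\frac{2\tau}{1+\tau^2},\qquad C=\frac{1-\tau^2}{1+\tau^2},\qquad t=\frac{2\tau^2}{1+\tau^2}.
\]
The right side of~\eqref{eq:inclusion} is compact and convex, so it suffices to compare support functions in each direction $(c,a)\in\R\times\R^3$. Write
\[
z=a_3,\qquad s=\sqrt{a_1^2+a_2^2},\qquad X=c+bz,\qquad Y=z+bc.
\]
Both sets are centrally symmetric, so we may assume that $Y\ge0$. The support function of $\mathcal E_b$ is
\begin{equation}\label{eq:T}
T=\sqrt{Y^2+C^2s^2}=\sqrt{X^2+C^2(|a|^2-c^2)}.
\end{equation}
If $|c|\ge|a|$ then $T\le|X|$, and $|X|$ is the support function of $\{\pm(1,be_3)\}$. So assume that $|a|=1$ and $|c|<1$; in particular $T>0$. Let $h_j$ be the support function of $Z_j$ at $(c,a)$. Then
\[
h_0=\sqrt{1+v^2c^2},\qquad h_2=\max\{|c+z|,s\},\qquad h_3=|c+rz|.
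\]
We must choose $r$ and the weights, depending only on $b$, so that $H=\sum_jw_jh_j$ is at least $T$.

\medskip
\noindent\emph{Case 1: $b\le1/\sqrt2$.} Here $\tau\le\sqrt2-1$ and $C\ge1/\sqrt2$. Take $r=\sqrt2$ and
\[
w_3=t,\qquad w_2=\tfrac12t,\qquad w_1=\tfrac32\big(b-(r+\tfrac12)t\big),\qquad w_0=1-w_1-\tfrac32t.
\]
The bias condition holds. We have $w_1\ge0$ because $(r+\frac12)\tau<1$, and
\[
w_0-(r-1)t=\frac{1-3\tau+(r+\frac32)\tau^2}{1+\tau^2}>0.
\]
So the weights form a probability vector, and we may define
\[
\zeta=1-\frac{(r-1)t}{w_0}\in(0,1),\qquad \mu=v\sqrt{1-\zeta^2}.
\]
We claim that
\begin{equation}\label{eq:budget}
w_0\mu+\tfrac23\alpha w_1+\tfrac32t\ge b.
\end{equation}
Indeed, since $\alpha\ge0.68$ and $w_1\ge0$,
\[
b-\tfrac23\alpha w_1-\tfrac32t\le b\,(0.32-0.198\tau).
\]
Since $v\ge0.68$,
\[
(w_0\mu)^2=v^2(r-1)\,b^2\big(1-3\tau+(2r+\tfrac12)\tau^2\big)\ge0.19\,b^2(1-3\tau+3.3\tau^2).
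\]
Now~\eqref{eq:budget} follows, because
\[
0.19(1-3\tau+3.3\tau^2)-(0.32-0.198\tau)^2=0.0876-0.44328\tau+0.587796\tau^2
\]
has negative discriminant.

Define $\psi\in[0,\pi/2]$ by $Y=T\cos\psi$ and $Cs=T\sin\psi$. Then
\begin{equation}\label{eq:Tpsi}
T=bc\cos\psi+Cs\sin\psi+z\cos\psi.
\end{equation}
Fix a unit vector $e\perp e_3$ with $\langle a,e\rangle=s$, and write $[m,d',d'']$ for the point $(m,d'e+d''e_3)$. Its pairing with $(c,a)$ is $cm+sd'+zd''$.

Suppose first that $c\ge0$. We have
\begin{equation}\label{eq:points}
[\mu\cos\psi,\sin\psi,\zeta\cos\psi]\in Z_0,\qquad [\tfrac23\alpha\cos\psi,\sin\psi,\cos\psi]\in Z_1.
\end{equation}
For the other two sets we use the inequality
\begin{equation}\label{eq:pair}
\tfrac12h_2+h_3\ge\tfrac12\big((c+z)\cos\psi+s\sin\psi\big)+(c+rz)\cos\psi.
\end{equation}
To prove it, note that $c+rz=rY+(1-rb)c\ge rY\ge0$. Using $h_2\ge c+z$, $h_2\ge s$ and $rC\ge1$, we get
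\begin{align*}
(c+z)\cos\psi+s\sin\psi-h_2&\le s(\sin\psi+\cos\psi-1)=\frac{2s\cos\psi\tan(\psi/2)}{1+\tan(\psi/2)}\\
&\le2rCs\cos\psi\tan(\psi/2)=2rY(1-\cos\psi)\\
&\le2(c+rz)(1-\cos\psi),
\end{align*}
which is~\eqref{eq:pair}. Combining~\eqref{eq:points} and~\eqref{eq:pair} gives
\begin{multline*}
H\ge\big(w_0\mu+\tfrac23\alpha w_1+\tfrac32t\big)c\cos\psi+\big(w_0+w_1+\tfrac12t\big)s\sin\psi\\
+\big(w_0\zeta+w_1+(r+\tfrac12)t\big)z\cos\psi.
\end{multline*}
The first coefficient is at least $b$ by~\eqref{eq:budget}, the second equals $C$, and the third equals $1$. Hence $H\ge T$ by~\eqref{eq:Tpsi}.

Suppose next that $c<0$. Let $\xi=\frac32\cos\psi-\frac12(1-\sin\psi)$, so that $0\le\xi\le(\sqrt{10}-1)/2<r$. The points
\[
[0,\sin\psi,\cos\psi],\quad [\tfrac23\alpha\cos\psi,\sin\psi,\cos\psi],\quad [1-\sin\psi,\sin\psi,1-\sin\psi],\quad [\xi/r,0,\xi]
\]
belong to $Z_0,Z_1,Z_2,Z_3$, respectively. Their weighted sum is $[m,C\sin\psi,\cos\psi]$, where
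\[
m=\tfrac23\alpha w_1\cos\psi+\tfrac12t(1-\sin\psi)+t\xi/r\le\big(\tfrac23w_1+\tfrac32t\big)\cos\psi\le b\cos\psi.
\]
Since $c<0$, the pairing of this point with $(c,a)$ is at least $T$, again by~\eqref{eq:Tpsi}.

\medskip
\noindent\emph{Case 2: $b>1/\sqrt2$.} Here $\tau>\sqrt2-1$. Take $r=1/b$ and
\[
w_0=(1-\tau)C,\qquad w_1=0,\qquad w_2=\tau C,\qquad w_3=t.
\]
The weights sum to $1$, and $w_2+rw_3=\tau(1+C)=b$. Also $w_3h_3=\tau Y$.

Fix $c$, and regard all quantities as functions of $z\in[-bc,1]$, with $s=\sqrt{1-z^2}$. This interval is exactly the set where $Y\ge0$. We have $H\ge\max\{H_1,H_2\}$, where
\[
H_1=w_0h_0+w_2s+\tau Y,\qquad H_2=w_0h_0+w_2(c+z)+\tau Y=X+w_0(h_0-c).
\]
Let $z_0\in(0,1)$ be the solution of $c=s-z$. At this point $H_1=H_2$ and $Y=bs+(1-b)z>0$, so $z_0>-bc$.

It suffices to prove that $H_2\ge T$ at $z_0$. Indeed, $H_1$ is concave in $z$, while $T$ is convex by the second formula in~\eqref{eq:T}. At $z=-bc$ we have $H_1\ge Cs=T$. So the inequality at $z_0$ gives $H_1\ge T$ on $[-bc,z_0]$. On $[z_0,1]$ the difference $H_2-X$ is constant and $T-X$ is decreasing, so there it gives $H_2\ge T$.

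From now on $z=z_0$. Thus $c=s-z$, $1-c^2=2sz$ and $X=s-(1-b)z$. Put $\gamma=h_0-c$. Since $H_2=H_1\ge0$, the inequality $H_2\ge T$ is equivalent to
\[
w_0\gamma(2X+w_0\gamma)\ge2C^2sz.
\]
Now $w_0=(1+\tau)(1-b)$ and $C^2/w_0=(1+\tau)/(1+\tau^2)\le(1+\sqrt2)/2<1.21$. As $1+\tau>\sqrt2$, it is enough to show that
\begin{equation}\label{eq:last}
\gamma\Big(2s+(1-b)\big(\sqrt2\,\gamma-2z\big)\Big)\ge2.42\,sz.
\end{equation}

If $z\ge s$, then $s+(\sqrt2-1)z\le1$, and so $\gamma\ge1+z-s\ge\sqrt2\,z$. The left side of~\eqref{eq:last} is then at least $2\sqrt2\,sz$.

If $z<s$, we use $v^2\ge0.46$ to get
\[
h_0^2-(s+0.3z)^2\ge0.46s^2-1.52sz+1.37z^2\ge0,
\]
the last form having negative discriminant. Hence $\gamma\ge1.3z$ and $\sqrt2\,\gamma-2z\ge-0.17z$. Since $1-b<0.3$, the left side of~\eqref{eq:last} is at least
\[
1.3z\,(2s-0.051z)\ge2.5\,sz.
\]
This proves~\eqref{eq:last} and completes the proof of the lemma.
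\end{proof}

\end{document}
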